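\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Elim}{\textnormal{\textsc{Eliminate}}}

\title{Dynamic Effective Resistances on Separable Graphs\\ without Boundary Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goranci, Henzinger and Peng proved that all-pairs effective resistances in a $\sqrt n$-separable graph can be $(1+\eps)$-approximated under edge insertions and deletions in $\tO(\sqrt n/\eps^2)$ worst-case time per operation, provided separators can be found in nearly linear time. We give a simpler proof of their theorem, with the same dependence on $n$, on $\eps$ and on the time to find a separator.

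Our data structure stores no regions and no boundary sets. It records one tree node for each vertex, where the vertex is eliminated, and one for each edge. Every operation changes a constant number of these records and re-evaluates one recurrence along paths to the root. Correctness is a single induction on the minimization of a sum, and the answer to a query is the reciprocal of an edge weight at the root.
\end{abstract}

\section{Introduction}

Effective resistances are used in fast algorithms for spectral sparsification~\cite{SS11}, maximum flow~\cite{CKMST11} and sampling spanning trees~\cite{DKPRS17}. In a static graph, the resistance between two vertices can be approximated in nearly linear time. When the graph changes one edge at a time, one would like to spend much less than that per change. Goranci, Henzinger and Peng~\cite{GHP18} achieved roughly $\sqrt n$ time per operation for planar graphs and, more generally, for graphs with small separators. This paper gives a short proof of their result. We first fix the terminology.

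\paragraph{Effective Resistances.}
Let $G$ be a simple undirected graph with positive edge weights on a fixed set $V$ of $n$ vertices, and let $\LL$ be its Laplacian. If $s$ and $t$ lie in the same component, their \emph{effective resistance} is $R_G(s,t)=(\one_s-\one_t)^T\LL^\dagger(\one_s-\one_t)$. Otherwise it is $\infty$. A \emph{$(1+\eps)$-approximation} of it is a value between $(1-\eps)R_G(s,t)$ and $(1+\eps)R_G(s,t)$.

\paragraph{Separable graphs.}
Fix constants $\alpha<1$ and $\beta$. Fix also a subgraph-closed class in which every $k$-vertex graph has a \emph{separator}, that is, a set of at most $\beta\sqrt k$ vertices whose removal leaves components of at most $\alpha k$ vertices each. Members of the class are called \emph{$\sqrt n$-separable}. Let $\sigma(k)$ bound the time to find a separator. We make the usual assumption that $\sigma(k)+\sigma(k')\le\sigma(k+k')$, which is implicit in the tree construction of~\cite{GHP18}. Arithmetic operations have unit cost, and $\tO$ hides powers of $\log n$.

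\medskip
The data structure must support three operations.
\begin{itemize}
\item \textsc{Insert}$(u,v,w)$ adds a new edge $uv$ of weight $w$. The graph is promised to stay in the class.
\item \textsc{Delete}$(u,v)$ removes the edge $uv$.
\item \textsc{EffectiveResistance}$(s,t)$ reports a $(1+\eps)$-approximation of $R_G(s,t)$.
\end{itemize}

\subsection{Our Results}

We reprove the main theorem of~\cite{GHP18}. All time bounds are worst-case. For any prescribed constant $c$, each answer is correct with probability at least $1-n^{-c}$.

\begin{theorem}[{\cite[Theorem 1.1]{GHP18}}]\label{thm:main}
Let $\eps\in(0,1)$, and let $G$ remain $\sqrt n$-separable under edge insertions and deletions. After $\tO(\sigma(n)+n/\eps^2)$ preprocessing time, one can maintain $(1+\eps)$-approximations of
\begin{itemize}
\item the effective resistances of all pairs, with update time $\tO(\sqrt n/\eps^2+\sigma(n)/\sqrt n)$ and query time $\tO(\sqrt n/\eps^2)$;
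\item the effective resistance of one fixed pair, with the same update time and query time $O(1)$.
\end{itemize}
\end{theorem}

For planar graphs $\sigma(n)=O(n)$~\cite{LT79}, so every operation takes $\tO(\sqrt n/\eps^2)$ time.

The proof also gives Theorem~1.2 of~\cite{GHP18}, on Schur complements. We obtain it for the terminal set itself, where the original uses a superset. We do not revisit the lower bounds of that paper.

\begin{theorem}\label{thm:asc}
In the same setting, let $K$ be a set of $O(\sqrt n)$ terminals. One can maintain a graph on $K$ with $\tO(|K|/\eps^2)$ edges that is a $(1\pm\eps)$-spectral approximation of the Schur complement of $G$ onto $K$. Each edge insertion, edge deletion or terminal addition takes $\tO(\sqrt n/\eps^2+\sigma(n)/\sqrt n)$ time, as long as $|K|=O(\sqrt n)$.
\end{theorem}

\paragraph{Comparison to~\cite{GHP18}.}
We keep three ideas of the original proof, which also appears in~\cite{Gor19}: recursion on separators, the static Schur complement algorithm of Durfee et al.~\cite{DKPRS17}, and periodic rebuilding. We use none of its lemmas, and the following parts of it are no longer needed.
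\begin{itemize}
\item \emph{Boundary maintenance.} In~\cite{GHP18} each node holds a region, a separator, a boundary set and an edge buffer. An insertion searches for the node at which its endpoints part, buffers the edge there, and pushes new boundary vertices down the tree. Here an insertion moves two vertices to the root, and one repair rule serves all operations.
\item \emph{Most of the linear algebra.} The original analysis expands Schur complements into terminal-free walks, combines sparsifiers of subgraphs, and compares pseudoinverses. It then runs an induction for the initial tree and again for the updated tree. We need Lemma~\ref{lem:rules}, which holds for arbitrary nonnegative functions, and one induction that never mentions updates.
\item \emph{The query algorithm.} The original runs a separate resistance estimator on the graph at the root. Our root graph has only the vertices $s$ and $t$.
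\end{itemize}
The later separator-tree structures of Dong et al.~\cite{DGG22} and Dong and Ye~\cite{DY23} also work with regions and boundaries, and they treat weight changes in a fixed graph.

\subsection{Our Techniques}

The reciprocal of $R_G(s,t)$ is the minimum of $\sum_{uv}w_{uv}(p_u-p_v)^2$ subject to $p_s=1$ and $p_t=0$. We minimize over the other variables in batches, from the leaves of a tree to its root, and sparsify after each batch. Such a schedule is valid if no variable is eliminated before all terms that contain it have been collected.

The key point is that \emph{postponing an elimination never invalidates the schedule}. So we may move any vertex to the root, or never eliminate it at all. The first option makes room for an arbitrary new edge, and the second answers queries. The move affects many boundary sets, but only two nodes see a change in what they \emph{eliminate}. This is why we store the eliminated vertices and not the boundaries. Each insertion adds at most two vertices to the root, so one tree lasts for $\Theta(\sqrt n)$ updates.

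\paragraph{Other Related Work.}
The ingredients have precedents, and our contribution is to combine them so that the bookkeeping disappears. The tree is the one used in nested dissection~\cite{Geo73,LRT79,GT87}. Minimizing a sum along it is nonserial dynamic programming, or bucket elimination~\cite{BB72,Dec96}. Recomputing summaries along root paths appears in~\cite{EGIS96,AIMS08}. The variational view of Schur complements is used in~\cite{MP13}, and in~\cite{GHP18} for transitivity. Inserting an edge after promoting its endpoints is standard for dynamic vertex sparsifiers~\cite{DGGP19,CGHPS20}, and Bertram et al.~\cite{BHJK25} move endpoints to the root of a decomposition for a similar reason. The two-copy rebuilding scheme is standard~\cite{Ove83}.

For general graphs, Chen et al.~\cite{CGHPS20} maintain effective resistances in $n^{2/3+o(1)}\eps^{-O(1)}$ amortized time per operation. Goranci et al.~\cite{GKPZZ26} obtain $\tO(n^2/\eps^7)$ total update time when there are only insertions or only deletions. Neither result implies Theorem~\ref{thm:main}.

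\section{Preliminaries}\label{sec:prelim}

\subsection{Elimination Trees of Separable Graphs}

Every node of a rooted tree counts as its own ancestor.

\begin{definition}
An \emph{elimination tree} for $G$ and a terminal set $K\subseteq V$ is a rooted tree in which each node $x$ has zero or two children, a \emph{bag} $B_x$ of vertices and a set $E_x$ of edges. These sets may be empty. The bags partition $V\setminus K$, the sets $E_x$ partition $E(G)$, and
\begin{equation}\label{eq:rule}
\text{if an edge of $E_x$ has an endpoint in $B_y$, then $y$ is an ancestor of $x$.}\tag{$\star$}
\end{equation}
\end{definition}

We use the classical fact that in a subgraph-closed class with $O(\sqrt k)$-size separators, every $k$-vertex graph has $O(k)$ edges~\cite{LRT79}. Put $\rho=\max(\alpha,2/3)$ and $h=\lceil\log_{1/\rho}n\rceil$.

\begin{lemma}\label{lem:tree}
For a $\sqrt n$-separable graph $G$ and any $K\subseteq V$, we can build in $\tO(\sigma(n)+n)$ time an elimination tree that has height at most $h$, has $\tO(\sqrt n)$ nodes, and satisfies $|B_x|+|E_x|=\tO(\sqrt n)$ for all $x$.
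\end{lemma}

\begin{proof}
Recurse on vertex sets $W$, starting with $V$. If $|W|\le\sqrt n$, make a leaf with bag $W$. Otherwise make a node whose bag is a separator $S$ of $G[W]$. Add the components of $G[W]-S$ to a set $W_1$, largest first, until $|W_1|\ge|W|/3$ or none remain. Let $W_2$ be the union of the others. Both sets have size at most $\rho|W|$, and recursing on them gives the two children.

The height is at most $h$, and every bag has $O(\sqrt n)$ vertices. The sets $W$ at any one depth are disjoint. Hence each depth has at most $\sqrt n$ internal nodes and takes time $\sigma(n)+\tO(n)$.

No edge joins $W_1$ to $W_2$. So, of the nodes whose bags contain the two endpoints of an edge, one is an ancestor of the other. Store the edge at the lower one, which gives \eqref{eq:rule}. The edges of $E_x$ form a subgraph of $G$ on the $\tO(\sqrt n)$ vertices in the bags of the ancestors of $x$, so there are $\tO(\sqrt n)$ of them. Finally, take the vertices of $K$ out of their bags.
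\end{proof}

\subsection{Energy and Approximate Schur Complement}

Auxiliary graphs may have parallel edges, and $V(J)$ is the set of endpoints of the edges of $J$. We identify a graph, or a set of edges, with its \emph{energy}
\[
J(p)=\sum_{uv\in E(J)}w_{uv}(p_u-p_v)^2,\qquad p\in\R^V .
\]
Thus $J+J'$ is the union of two graphs. For $f:\R^V\to[0,\infty)$ and $X\subseteq V$, \emph{eliminating $X$} from $f$ gives the function
\[
(f/X)(p)=\inf\{f(p') : p'\text{ agrees with $p$ outside }X\}.
\]
We write $f\approx_\delta g$ if $e^{-\delta}g\le f\le e^{\delta}g$ pointwise. The next two identities are textbook material, and Appendix~\ref{app} recalls their proofs.

\begin{fact}\label{fact:energy}
\textnormal{(a)} If $J$ is connected and $\emptyset\ne X\subsetneq V(J)$, then $J/X$ is the quadratic form of the Schur complement of the Laplacian of $J$ onto $V(J)\setminus X$.

\textnormal{(b)} For $s\neq t$ we have $\min\{G(p):p_s=1,\ p_t=0\}=1/R_G(s,t)$, where $1/\infty=0$.
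\end{fact}

In view of (a), the Schur complement of a possibly disconnected $G$ onto $K$ means $G/(V\setminus K)$. Apart from separators, our only algorithmic tool is the following static result, which builds on~\cite{KS16} and is also the tool used in~\cite{GHP18}.

\begin{theorem}[{\cite[Theorem 2.2 of the arXiv version]{DKPRS17}}]\label{thm:static}
There is an algorithm that takes a connected multigraph with $N$ vertices, $m$ edges and positive weights, a vertex subset $C$, and numbers $\delta\in(0,1/2]$ and $\gamma\in(0,1)$. With probability at least $1-\gamma$, it runs in time $(m+N\delta^{-2})\log^{O(1)}(N/\gamma)$ and returns a graph on $C$ with $O(|C|\delta^{-2}\log(N/\gamma))$ edges whose Laplacian is within a factor $e^{\pm\delta}$ of the Schur complement onto $C$, as a quadratic form.
\end{theorem}

Fix $\delta=\eps/(2h+2)$ and a large constant $c'$. The procedure $\Elim(J,X)$ applies Theorem~\ref{thm:static} with $\gamma=n^{-c'-1}$ to each component of $J$, keeping the vertices outside $X$, and returns the union of the results. A component contained in $X$ has minimum energy $0$ and is dropped. A component disjoint from $X$ first gets a pendant dummy vertex to eliminate, which does not change $J/X$. A run that violates its time bound or the required form of its output is stopped and returns no edges.

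Thus $\Elim(J,X)$ has the following guarantees.
\begin{itemize}
\item It always takes $\tO(|E(J)|+|V(J)|/\eps^2)$ time.
\item Its output $H$ always satisfies $V(H)\subseteq V(J)\setminus X$ and has $\tO(|V(J)\setminus X|/\eps^2)$ edges.
\item With probability at least $1-n^{-c'}$ it \emph{succeeds}, meaning that $H\approx_\delta J/X$.
\end{itemize}

\section{Useful Properties of Elimination}

The two properties that we need have nothing to do with graphs.

\begin{lemma}\label{lem:rules}
The following hold for nonnegative functions on $\R^V$.
\begin{enumerate}
\item \emph{(Transitivity.)} If $g\approx_a f/X$ and $g'\approx_b g/Y$, then $g'\approx_{a+b}f/(X\cup Y)$.
\item \emph{(Composability.)} Let $X_1$ and $X_2$ be disjoint. Suppose that among $f_0,f_1,f_2$, only $f_1$ may depend on the coordinates in $X_1$, and only $f_2$ on those in $X_2$. Then
\[
(f_0+f_1+f_2)/(X_1\cup X_2)=f_0+f_1/X_1+f_2/X_2 .
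\]
\end{enumerate}
\end{lemma}

\begin{proof}
Infima preserve inequalities and commute with positive scalars, so $g/Y\approx_a(f/X)/Y=f/(X\cup Y)$. This gives the first claim. In the second, the coordinates in $X_1$ and in $X_2$ are chosen independently and affect different summands.
\end{proof}

\section{Dynamic Algorithms for Effective Resistances}

\subsection{Dynamic Approximate Schur Complement}\label{sec:asc}

We prove Theorem~\ref{thm:asc}. An \emph{update} is an edge insertion, an edge deletion or a terminal addition.

\paragraph{Data Structure.}
We keep an elimination tree for $G$ and $K$ with root $r$. It will always obey the size bounds of Lemma~\ref{lem:tree}. A search tree maps every edge and every non-terminal vertex to the node that holds it. Each node $x$ also stores a graph $H_x$, its \emph{summary}, computed by
\begin{equation}\label{eq:rec}
H_x\gets\Elim(J_x,B_x),\qquad\text{where}\quad J_x=E_x+\sum_{y\text{ child of }x}H_y .
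\end{equation}
A node is \emph{current} if $J_x$ and $B_x$ are as they were when \eqref{eq:rec} was last evaluated there. The output of the data structure is $H_r$.

\begin{lemma}[Correctness]\label{lem:correct}
If every node is current and the last call at every node succeeded, then $H_r\approx_{\eps/2}G/(V\setminus K)$.
\end{lemma}

\begin{proof}
Let $G_x$ be the union of the edge sets, and $D_x$ the union of the bags, in the subtree of $x$. We show by induction on the height $\eta$ of $x$ that
\[
H_x\approx_{(\eta+1)\delta}G_x/D_x .
\]
At the root this is the lemma, because $(h+1)\delta=\eps/2$.

At a leaf we have $J_x=G_x$ and $B_x=D_x$, so the claim says that the call succeeded. Now let $x$ have children $y$ and $z$, so that $G_x=E_x+G_y+G_z$. By \eqref{eq:rule}, every edge with an endpoint in $D_y$ belongs to $G_y$, and likewise for $z$. Composability and the induction hypothesis give
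\[
G_x/(D_y\cup D_z)=E_x+G_y/D_y+G_z/D_z\approx_{\eta\delta}E_x+H_y+H_z=J_x .
\]
Since $H_x\approx_\delta J_x/B_x$ and $D_x=D_y\cup D_z\cup B_x$, transitivity finishes the step.
\end{proof}

\begin{lemma}[Cost]\label{lem:cost}
If all proper descendants of $x$ are current, then evaluating \eqref{eq:rec} at $x$ takes $\tO(\sqrt n/\eps^2)$ time. Moreover, if all nodes are current, then $V(H_r)\subseteq K$ and $H_r$ has $\tO(|K|/\eps^2)$ edges.
\end{lemma}

\begin{proof}
Let $U_x$ consist of $K$ and the bags of the ancestors of $x$, so $|U_x|=\tO(\sqrt n)$. We claim that $V(J_x)\subseteq U_x$. For the edges of $E_x$ this is \eqref{eq:rule}. For a child $y$, induction gives
\[
V(H_y)\subseteq V(J_y)\setminus B_y\subseteq U_y\setminus B_y=U_x .
\]
So $J_x$ has $\tO(\sqrt n)$ vertices. It has $\tO(\sqrt n)$ edges from $E_x$ and $\tO(\sqrt n/\eps^2)$ edges from each child, which gives the time bound. The last statement follows from $V(J_r)\setminus B_r\subseteq U_r\setminus B_r=K$.
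\end{proof}

\paragraph{Initialization.}
Build the tree by Lemma~\ref{lem:tree} and evaluate \eqref{eq:rec} at its $\tO(\sqrt n)$ nodes, children first. By Lemma~\ref{lem:cost}, this takes time at most $P=\tO(\sigma(n)+n/\eps^2)$.

\paragraph{Handling Updates.}
Each update is a small edit.
\begin{itemize}
\item \textsc{Insert}$(u,v,w)$: move each of $u,v$ that is not a terminal to $B_r$, and add the new edge to $E_r$.
\item \textsc{Delete}$(u,v)$: remove the edge from the set $E_x$ that holds it.
\item \textsc{AddTerminal}$(u)$: remove $u$ from its bag.
\end{itemize}
Removing an edge or a vertex from a node cannot violate \eqref{eq:rule}. Neither can placing a vertex in $B_r$, since $r$ is an ancestor of every node. A new edge obeys \eqref{eq:rule} because its endpoints lie in $B_r\cup K$. So the result is an elimination tree for the new $G$ and $K$. Only the root gains anything, at most two vertices and one edge per update. The size bounds of Lemma~\ref{lem:tree} therefore survive $O(\sqrt n)$ updates.

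After an edit we \emph{repair} the tree: we evaluate \eqref{eq:rec} at all ancestors of the at most three edited nodes, children first. At every other node, neither $J_x$ nor $B_x$ has changed, so all nodes are current again. By Lemma~\ref{lem:cost}, the edit and the repair take time at most $T=\tO(\sqrt n/\eps^2)$.

\paragraph{Rebuilding.}
Divide the updates into phases of $q=\lceil\sqrt n\,\rceil$, and keep two separate copies of the data structure. At the start of a phase, both represent the present $G$ and $K$. During the phase, the \emph{active} copy processes each update at once and supplies the output. The other copy initializes itself afresh from the graph and terminals that it holds, and then processes the updates of the phase from a queue.

We let the second copy run for $P/q+T$ steps after each update. Its backlog of work starts at no more than $P$, and an update adds at most $T$. After $i$ updates the backlog is thus at most $P(1-i/q)$. So the copy has caught up when the phase ends, and the two copies swap roles. Neither copy processes more than $2q$ updates between initializations. The worst-case update time is
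\[
O(P/q+T)=\tO\bigl(\sqrt n/\eps^2+\sigma(n)/\sqrt n\bigr).
\]

\paragraph{Error Probability.}
Each call to $\Elim$ uses fresh random bits, so it fails with probability at most $n^{-c'}$ whatever its input. Lemma~\ref{lem:correct} involves one call per node. For a fixed sequence of operations, the choice of these calls does not depend on the random bits. By a union bound over the nodes, the lemma applies at any given moment with probability at least $1-n^{-c}$, if $c'$ is large enough. For polynomially many operations, we can instead take a union bound over all calls, and this also covers operations chosen adaptively.

Since $1-\eps\le e^{-\eps/2}$ and $e^{\eps/2}\le1+\eps$, Lemmas~\ref{lem:correct} and~\ref{lem:cost} prove Theorem~\ref{thm:asc}.\qed

\subsection{Extension to All-Pairs Effective Resistances}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the data structure of Section~\ref{sec:asc} with $K=\emptyset$. For a query with $s\ne t$, remove $s$ and $t$ from their bags in the active copy, and repair. Now $K=\{s,t\}$, so by Lemma~\ref{lem:cost} every edge of $H_r$ joins $s$ to $t$. The total weight of these edges is $\omega=H_r(\one_s)$. By Lemma~\ref{lem:correct} and Fact~\ref{fact:energy}(b), with probability at least $1-n^{-c}$,
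\[
\omega\ \approx_{\eps/2}\ \bigl(G/(V\setminus\{s,t\})\bigr)(\one_s)\ =\ 1/R_G(s,t).
\]
Report $1/\omega$, read as $\infty$ if $\omega=0$.

Then return $s$ and $t$ to their old bags and repair again. The elimination tree is exactly as it was before the query, so the query does not count towards the phase and triggers no rebuilding work. It takes $\tO(\sqrt n/\eps^2)$ time.

For a fixed pair, run this query after preprocessing and after each update, and store the answer.
\end{proof}

\appendix
\section{Missing Proofs from Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Fact~\ref{fact:energy}]
(a) Let $\LL$ be the Laplacian of $J$, and let $C=V(J)\setminus X$. The block $\LL_{XX}$ is positive definite, because $J$ is connected and a nonzero vector vanishing on $C$ is not constant. With $z=p_X+\LL_{XX}^{-1}\LL_{XC}\,p_C$, completing the square gives
\[
J(p)=z^T\LL_{XX}z+p_C^T\bigl(\LL_{CC}-\LL_{CX}\LL_{XX}^{-1}\LL_{XC}\bigr)p_C .
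\]
The minimum over $p_X$ is attained at $z=0$, and what remains is the Schur complement form.

(b) If $s$ and $t$ lie in different components, the indicator vector of the component of $s$ has energy $0$. Otherwise, let $\LL$ be the Laplacian of $G$ and put $\phi=\LL^\dagger(\one_s-\one_t)$. Then $\LL\phi=\one_s-\one_t$ and $R:=R_G(s,t)=\phi^T\LL\phi=\phi_s-\phi_t>0$. For every $p$ with $p_s=1$ and $p_t=0$, the Cauchy--Schwarz inequality gives $1=(\phi^T\LL p)^2\le R\cdot G(p)$. Equality holds for $p=(\phi-\phi_t\one)/R$.
\end{proof}

\end{document}
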